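\documentclass[11pt]{article}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\TAR}{\mathsf{TAR}}
\newcommand{\TJ}{\mathsf{TJ}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\mw}{\mathrm{mw}}
\newcommand{\reach}{\leftrightsquigarrow}

\title{Faster Independent Set Reconfiguration\\ Parameterized by Modular-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belmonte, Hanaka, Lampis, Ono, and Otachi solved \textsc{Independent Set
Reconfiguration} on graphs of modular-width $\mw$ in time $O^*(2^{\mw})$ under
each of the rules $\TAR$, $\TJ$, and $\TS$. We lower the base of the exponential
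for all three rules. Our deterministic algorithms take time $O^*(1.3803^{\mw})$
under $\TAR$ and $\TJ$, and time $O^*(1.6181^{\mw})$ under $\TS$. The first bound
is below $3^{\mw/3}$, the number of maximal independent sets that a graph on $\mw$
vertices can have. We also show that a base below $2^{1/3}\approx1.2599$ under
$\TAR$ or $\TJ$ would give an exponential speedup over exhaustive search for the
satisfiability of Boolean formulas of nearly quadratic size.
\end{abstract}

\section{Introduction}

Combinatorial reconfiguration studies how the solutions of a problem are linked
by small changes. In \textsc{Independent Set Reconfiguration}, the solutions are
the independent sets of a graph, viewed as placements of tokens, and the question
is whether two given placements are linked. Three kinds of change are standard.
Token Addition and Removal ($\TAR$) inserts or deletes one token, subject to a
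lower bound on the number of tokens. Token Jumping ($\TJ$) relocates one token,
and Token Sliding ($\TS$) relocates one token along an edge.

Each version is PSPACE-complete~\cite{HD,Ito,KMM}, and remains so for bounded
bandwidth~\cite{Wrochna}. Treewidth four already suffices for
NP-hardness~\cite{Abbas}. Cographs, in contrast, admit polynomial-time algorithms
under $\TS$~\cite{KMM} and under $\TAR$ and $\TJ$~\cite{Bonsma}.

Belmonte, Hanaka, Lampis, Ono, and Otachi~\cite{BHLOO} extended the results on
cographs by solving all three versions in time $O^*(2^{\mw})$, where $\mw$ is the
modular-width.\footnote{The notation $O^*$ omits a polynomial in the length of the
input. Weights are written in unary.} Later positive results include a
meta-theorem for neighborhood diversity~\cite{Gima} and algorithms for graphs with
few induced $P_4$'s~\cite{BV} and for graphs of bounded Dilworth number~\cite{IA}.
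We know of no improvement of the base~$2$. That base is the cost of examining every
set of modules in a partition of the graph. Examining only the maximal independent
sets of modules could still cost $3^{\mw/3}\approx1.4422^{\mw}$~\cite{MM}, and under
$\TS$ the relevant sets need not be maximal.

Our main result is the following, where $\varphi=(1+\sqrt5)/2<1.6181$.

\begin{theorem}\label{thm:main}
\textsc{Independent Set Reconfiguration} has deterministic algorithms with running
time $O^*(1.3803^{\mw})$ under $\TAR$ and $\TJ$, and $O^*(\varphi^{\mw})$ under $\TS$.
\end{theorem}

Since $\mw\le n$, the same bounds hold with the number $n$ of vertices in place of
$\mw$. The next theorem indicates how much room is left under $\TAR$ and $\TJ$.

\begin{theorem}\label{thm:lower}
Suppose that the problem under $\TAR$ or $\TJ$ can be solved in time $O^*(c^{\mw})$
for some $c<2^{1/3}$. Then there is $c'<2$ such that, for every fixed
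$\delta\in(0,1)$, satisfiability of formulas over $\{\wedge,\vee,\neg\}$ with $N$
variables and at most $N^{2-\delta}$ leaves can be decided in time $O(c'^{\,N})$.
\end{theorem}

We use formulas of superlinear size because subexponential algorithms for $k$-SAT
with fixed $k$ were recently announced (see~\cite{SH}). We are not aware of a
$(2-\varepsilon)^N$-time algorithm for the formulas in Theorem~\ref{thm:lower}. We
do not determine the optimal bases: the gap between $2^{1/3}$ and $1.3803$ remains
open, and we prove no lower bound for $\TS$.

Section~\ref{sec:TAR} treats $\TAR$ (Theorem~\ref{thm:TAR}) and $\TJ$
(Corollary~\ref{cor:TJ}). Section~\ref{sec:TS} treats $\TS$
(Theorem~\ref{thm:TS}), and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{Preliminaries}

We write $[r]=\{1,\dots,r\}$, and abbreviate $I\cup\{v\}$ and $I\setminus\{v\}$ to
$I+v$ and $I-v$. For a vertex set $A$, the set $N(A)$ consists of the vertices
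outside $A$ with a neighbor in $A$, and $N[A]=A\cup N(A)$. The subgraph of $G$
induced by $A$ is $G[A]$. We study the following problem.

\begin{itemize}
\setlength{\itemsep}{0pt}
\item[] \textbf{Input:} A graph $G$, independent sets $S$ and $T$, and, under
$\TAR$, an integer $k\le\min\{|S|,|T|\}$.
\item[] \textbf{Parameter:} $\mw=\mw(G)$.
\item[] \textbf{Question:} Is $T$ reachable from $S$ under the given rule?
\end{itemize}

\subsection{$\TAR$ rule}

We need this rule for graphs with positive integer vertex weights $w$; in an
unweighted graph, every weight is $1$. A \emph{$k$-sequence} is a sequence of
independent sets, each of weight at least $k$, in which consecutive sets differ in
at most one vertex. It is a $k$-sequence \emph{in $W$} if all its sets are subsets
of $W$. We write $I\reach_kJ$, and call $J$ \emph{reachable} from $I$, if some
$k$-sequence leads from $I$ to $J$. This is an equivalence relation on the
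independent sets of weight at least $k$. For $k\le0$ it has only one class.

\subsection{$\TJ$ and $\TS$ rules}

A $\TJ$ step turns an independent set $I$ into an independent set $I-u+v$, where
$u\in I$ and $v\notin I$. If $u$ and $v$ are adjacent, it is also a $\TS$ step, which
we call the \emph{slide} $u\to v$.

\begin{proposition}[\cite{KMM}]\label{prop:TJ}
Independent sets $S$ and $T$ of equal size in an unweighted graph are linked by
$\TJ$ steps exactly when $S\reach_{|S|-1}T$.
\end{proposition}

\subsection{Modular-width}

A vertex set $M$ is a \emph{module} if every vertex of $N(M)$ is adjacent to all of
$M$. Between two disjoint modules, either all edges or no edges are present. This
defines the \emph{quotient graph} of a family of disjoint modules.

A \emph{decomposition tree} of $G$ is a rooted tree whose nodes are nonempty
modules. The root is $V(G)$, the leaves are the singletons, and each inner node is
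partitioned by its children, of which there are at least two. For $|V(G)|\ge2$, the
\emph{modular-width} $\mw(G)$ is the least $d$ for which there is such a tree with
at most $d$ children per node. An optimal tree can be computed in polynomial time
from the modular decomposition~\cite{HP}. Passing to an induced subgraph does not
increase the modular-width.

\section{Faster Algorithm for Modular-Width under $\TAR$}\label{sec:TAR}

In Section~\ref{sec:weighted} we solve the problem on weighted graphs with $r$
vertices in time $O^*(1.3803^r)$. This is the main work, and its core is
Lemma~\ref{lem:step}. In Section~\ref{sec:reach} we reduce the problem on $G$ to
polynomially many weighted problems with at most $\mw$ vertices each.

\subsection{Weighted Graphs with Few Vertices}\label{sec:weighted}

Let $H$ be a graph on $[r]$ with weights $w(1)\le\dots\le w(r)$ and total weight
$\omega$. Let $\gamma=1.38027\ldots$ be the positive solution of
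$\gamma^{-1}+\gamma^{-4}=1$. This is the familiar cost of branching on a vertex of
degree at least three~\cite{FK}.

We combine two facts. When the current weight is well above the threshold, light
tokens can be exchanged for heavier ones, and few sets are optimal for such
exchanges. When the weight is close to the threshold, heavy tokens cannot change,
so we can branch on them.

\begin{definition}
Fix a \emph{level} $\ell\in\{0,\dots,r\}$ and put $w(0)=0$. A vertex $v$ is
\emph{light} if $v\le\ell$ and \emph{heavy} otherwise. An independent set $I$ is
\emph{$k$-high} if $w(I)\ge k+w(\ell)$. A \emph{climbing step} in $W\subseteq[r]$
turns an independent set $I\subseteq W$ into another independent subset of $W$,
either by adding a vertex or by replacing a light vertex $u$ with a vertex $v>u$.
A \emph{peak} of $W$ is an independent subset of $W$ with no climbing step in $W$.
\end{definition}

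A climbing step from a $k$-high set can be carried out by a $k$-sequence, and its
result is again $k$-high. Each step increases the sum of the vertex numbers, so
repeated climbing ends at a peak.

\begin{lemma}\label{lem:peaks}
If the heavy vertices of $W$ are pairwise nonadjacent, then a family of independent
subsets of $W$ containing all peaks of $W$ can be listed in time $O^*(\gamma^{|W|})$.
\end{lemma}

\begin{proof}
Let $I$ be a peak of $W$. For $P\subseteq I$, the set $I\setminus P$ is a peak of
$W\setminus N[P]$. For $v\notin I$, the set $I$ is a peak of $W-v$. We use these facts
to recurse until $W$ is empty.

Let $v=\max W$. All its neighbors in $W$ are light and smaller than $v$. Hence $I$
contains either $v$ or at least two neighbors of $v$. If $v$ has degree at most one
in $H[W]$, we take $P=\{v\}$. If it has degree two, we try $P=\{v\}$ and, provided it
is independent, $P=N(v)\cap W$. Each choice removes at least three vertices, and
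$2\gamma^{-3}<1$. Otherwise we recurse on $W-v$ and on $W\setminus N[v]$, which
removes one vertex and at least four vertices, respectively.
\end{proof}

\begin{definition}
A \emph{table} for $(W,\ell)$ is a data structure that, given an integer $k$ and an
independent set $I\subseteq W$ that is $k$-high at level $\ell$, returns a label.
For each $k$, two such sets must get the same label if and only if a $k$-sequence
in $W$ joins them.

A subset of $W$ is \emph{thin in $W$} if it is independent and each of its vertices
has at most two neighbors in $W$.
\end{definition}

\begin{lemma}\label{lem:step}
Fix a level $\ell$ and sets $W,B\subseteq[r]$ such that the heavy vertices of
$W\setminus B$ form a thin set in $W$. In time $O^*(2^{|B|})$ we can compute a list
$\mathcal L$ of pairs $(W',X)$, with $W'\subseteq W$ and $|X|\le2$, such that:
\begin{enumerate}
\item[(a)] for each pair, the heavy vertices of $W'\setminus X$ form a thin set in
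$W'$ and have no neighbor in $X$;
\item[(b)] $\sum_{(W',X)\in\mathcal L}\gamma^{|W'|}\le r^2\gamma^{|W|}$;
\item[(c)] given tables for all the $(W',\ell)$, a table for $(W,\ell)$ can be built
with $O^*(2^{|B|}\gamma^{|W|})$ time and queries. It answers a query with
polynomial work and at most one query to a given table.
\end{enumerate}
\end{lemma}

\begin{proof}
We do the following for every $X\subseteq W$ with $1\le|X|\le2$. Call the heavy
vertices outside $X$ \emph{static}, and obtain $W_X$ from $W$ by deleting the static
vertices that have a neighbor in $X$. We grow a search tree whose nodes carry sets
$Y\subseteq W_X$, with $W_X$ at the root. Degrees and neighbors refer to $H[Y]$.
There are two operations.
\begin{itemize}
\item \emph{Branching} on a static vertex $v\in B\cap Y$ creates the children $Y-v$
and $Y\setminus N[v]$.
\item \emph{Selecting} a static vertex $v\in Y$ creates the single child
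$Y\setminus N[v]$. It is allowed only if $v$ is isolated or has exactly one
neighbor, which is light.
\end{itemize}
We apply the following rules, breaking all ties by vertex number.

\smallskip\noindent\textbf{Rule 1 (Large Degree).}
If a static vertex has degree at least three, branch on it. By the hypothesis on
$W\setminus B$, this vertex is in $B$.

\smallskip\noindent\textbf{Rule 2 (Paths and Cycles).}
If Rule 1 does not apply and the static vertices of $Y$ induce a graph with a
component $C$ of size at least two, eliminate $C$ as follows. In each resulting
node, while two adjacent vertices of $C$ remain, branch on one of the two that
lies in $B$. Then select the remaining vertices of $C$ one by one.

\smallskip
Rule 2 is well defined. Every edge in $C$ has an end in $B$. The graph $H[C]$ is a
path or a cycle, each of its vertices has at most one neighbor outside $C$, and
there are at most two such neighbors in total. These neighbors are neither static
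nor in $X$, so they are light.

A leaf is a node at which neither rule applies. For each \emph{distinct} set $W'$
carried by a leaf, we put $(W',X)$ in $\mathcal L$. Property~(a) is immediate. The
tree has depth at most $r$ and at most $2^{|B|}$ leaves, which gives the time bound.

\begin{claim}
The distinct leaf sets $W'$ of the tree satisfy $\sum\gamma^{|W'|}\le\gamma^{|W_X|}$.
\end{claim}

\begin{proof}
The subtree below a node where a rule starts depends only on the set $Y$ of that
node. By induction, it suffices to show that the distinct outcomes $Y'$ of one rule
satisfy $\sum\gamma^{|Y'|-|Y|}\le1$. For Rule 1 the sum is at most
$\gamma^{-1}+\gamma^{-4}=1$. Every outcome of Rule 2 has the form
$Y\setminus(C\cup A)$ with $A\subseteq N(C)\cap Y$, and $|N(C)\cap Y|\le2$. There are
at most two outcomes if $|C|=2$, and at most three if $|C|=3$. For $|C|=2$, $|C|=3$,
and $|C|\ge4$, the sum is therefore at most
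\[
\gamma^{-2}+\gamma^{-3}<0.91,\qquad
\gamma^{-3}+2\gamma^{-4}<0.94,\qquad
\gamma^{-4}+2\gamma^{-5}+\gamma^{-6}<0.82,
\]
respectively.
\end{proof}

There are at most $r^2$ choices of $X$, so (b) follows.

For (c), we first define a label $\lambda_X(k,I)$ for each $k$-high $I\subseteq W_X$
by walking down the tree. At a branching on $v\notin I$, we go to $Y-v$. At a
branching on $v\in I$, and at a selection of $v$, we go to $Y\setminus N[v]$ and
replace $(k,I)$ by $(k-w(v),I\setminus N[v])$. The set loses weight at most $w(v)$,
so it stays high for the new threshold. The label consists of the leaf reached and
the answer of that leaf's table for the final pair $(k,I)$. Different leaves give
different labels, even when they share a table.

\begin{claim}\label{clm:labels}
Let $I,J\subseteq W_X$ be $k$-high.
\begin{enumerate}
\item[(i)] If $\lambda_X(k,I)=\lambda_X(k,J)$, then a $k$-sequence in $W_X$ joins $I$
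and $J$.
\item[(ii)] If $I$ and $J$ are joined by a $k$-sequence in $W_X$ that never adds or
removes a static vertex of $B$, then $\lambda_X(k,I)=\lambda_X(k,J)$.
\end{enumerate}
\end{claim}

\begin{proof}
We prove both statements for all $k$ and for the walk starting at any node, with its
set $Y$ in place of $W_X$. We use induction from the leaves, where they hold by the
definition of a table.

At a branching on $v$, the sets $I$ and $J$ agree on $v$ in case (i), and all sets of
the sequence agree on $v$ in case (ii). If $v$ is absent, we apply the induction
hypothesis to $Y-v$. If $v$ is present, we use that the $k$-sequences in $Y$ that
always contain $v$ correspond to the $(k-w(v))$-sequences in $Y\setminus N[v]$.

At a selection of $v$, an independent subset of $Y$ contains at most one vertex of
$N[v]$, and that vertex has weight at most $w(v)$. Deleting $N[v]$ from all sets
thus turns a $k$-sequence into a $(k-w(v))$-sequence, and (ii) follows. For (i),
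take the sequence in $Y\setminus N[v]$ given by induction and add $v$ to all its
sets. This yields a $k$-sequence from $(I\setminus N[v])+v$ to
$(J\setminus N[v])+v$. These two sets arise from $I$ and $J$ by at most one climbing
step each.
\end{proof}

For $k\le0$, the new table returns a constant label. For $k\in[\omega]$, define a
graph $\Lambda_k$ on the pairs $(X,\lambda_X(k,I))$. For all $X,X'$ and every
$k$-high $I\subseteq W_X\cap W_{X'}$, it joins $(X,\lambda_X(k,I))$ to
$(X',\lambda_{X'}(k,I))$. A $k$-high set $I\subseteq W$ is nonempty, and
$I\subseteq W_{\{x\}}$ for each $x\in I$. So $I$ has at least one pair, and all its
pairs lie in one component of $\Lambda_k$. The table returns the name of this
component.

By Claim~\ref{clm:labels}(i), sets with the same component are joined by a
$k$-sequence in $W$. For the converse, take a $k$-sequence in $W$ between $k$-high
sets, drop consecutive repetitions, and cut it at every $k$-high set. Consider one
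piece. Let $x$ and $y$ be the vertices changed in its first and last steps, and let
$X=\{x,y\}$. Any other step joins two sets with weights in $[k,k+w(\ell))$, so it
changes a light vertex. Hence no static vertex changes in the piece. Each of $x$
and $y$ occurs in some set of the piece, so their static neighbors occur in none.
Thus the piece lies in $W_X$, and by Claim~\ref{clm:labels}(ii) its ends get the same
component.

It remains to construct $\Lambda_k$. Let $I\subseteq W_X\cap W_{X'}$ be $k$-high, and put
\[
P=I\cap B,\qquad D=(W_X\cap W_{X'})\setminus(B\cup N(P)).
\]
Climb from $I\setminus P$ to a peak $Q$ of $D$. The set $P\cup Q$ is $k$-high, and by
Claim~\ref{clm:labels}(ii) it has the same $\lambda_X$- and $\lambda_{X'}$-labels as
$I$. So sets of this form produce all vertices and edges of $\Lambda_k$. The heavy
vertices of $D$ are pairwise nonadjacent. We can therefore try all $k,X,X',P$ and list
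the candidates for $Q$ by Lemma~\ref{lem:peaks}, in total time
$O^*(2^{|B|}\gamma^{|W|})$. We store the component of each pair in a sorted array.
\end{proof}

Each use of Lemma~\ref{lem:step} loses a factor $r^2$. To make the total loss
subexponential, we lower the level in steps of about $\sqrt r$.

\begin{theorem}\label{thm:weighted}
Given a weighted graph $H$ with $r$ vertices, an integer $k$, and independent sets
$I,J$ of weight at least $k$, we can do the following in time $O^*(1.3803^r)$:
\begin{enumerate}
\item[(1)] decide whether $I\reach_kJ$;
\item[(2)] find a set $I'$ with $I\reach_kI'$ and $w(I')>w(I)$, or report that none exists.
\end{enumerate}
\end{theorem}

\begin{proof}
We first build a table for $([r],r)$. Let $b=\lceil\sqrt r\rceil$, and apply
Lemma~\ref{lem:step} recursively, starting with $W=[r]$, $B=\emptyset$, and $\ell=r$.
Consider a pair $(W',X)$ produced at level $\ell$.

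If $\ell>0$, we recurse on $W'$ with $\ell'=\max\{\ell-b,0\}$ and
$B'=X\cup\{\ell'+1,\dots,\ell\}$. Property~(a) gives the hypothesis of the lemma, and
$|B'|\le b+2$. A table for $(W',\ell')$ is also a table for $(W',\ell)$, since
$w(\ell')\le w(\ell)$.

If $\ell=0$, all vertices are heavy, so by (a) the only possible edge of $H[W']$ is
$X$ itself. If this edge is absent, or if $w(W'\setminus X)$ is at least the queried
threshold, all sets get the same label. Otherwise, the label of a set is its
intersection with $X$.

The recursion has depth at most $b+1$, so a query takes polynomial time. By (b),
the sum of $\gamma^{|W|}$ over the calls at depth $d$ is at most $r^{2d}\gamma^r$. The
total time is $O^*(2^{O(\sqrt r\log r)}\gamma^r)$, which is $O^*(1.3803^r)$.

For (1), add two adjacent vertices $x,y$ of weight $\omega$. Join $x$ to
$V(H)\setminus I$ and $y$ to $V(H)\setminus J$. The sets $I+x$ and $J+y$ are $k$-high at
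the top level of the new graph, so its table decides whether $I+x\reach_kJ+y$. This
relation holds if $I\reach_kJ$ in $H$. Conversely, in a $k$-sequence from $I+x$ to
$J+y$, take the first set containing $y$ and the last earlier set containing $x$.
The sets strictly between them form a nonempty $k$-sequence in $H$ from a subset of
$I$ to a subset of $J$. Hence $I\reach_kJ$ in $H$.

For (2), we may assume $k\ge0$. Put $t=w(I)+1$. Given $Y\subseteq V(H)$, add to $H$ two
adjacent vertices $x,y$ of weights $t-k$ and $t$, and join $y$ to $V(H)\setminus Y$.
Then $I+x\reach_t\{y\}$ if and only if some $I'\subseteq Y$ has $w(I')\ge t$ and
$I\reach_kI'$ in $H$. Indeed, given $I'$, we pass through $I'+x$, $I'$, and $I'+y$.
Conversely, we cut a $t$-sequence just before $y$ first appears, and delete $x$ from
its sets. We test this condition by (1). If it holds for $Y=V(H)$, we delete vertices
from $Y$ as long as it continues to hold. The final $Y$ is the required set $I'$.
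\end{proof}

\subsection{Reachability}\label{sec:reach}

We return to the unweighted graph $G$. The reduction builds on two earlier ideas.
Tokens gained in one part of the graph can pay for moves in another~\cite{Bonsma},
and a module that has been emptied can be replaced by one of its maximum
independent sets~\cite{BHLOO}. We arrange them so that all exponential work is done
by the algorithms of Section~\ref{sec:weighted}.

Assume $k\ge1$, since otherwise the answer is yes. Fix an optimal decomposition tree
and a maximum independent set $A_M$ of $G[M]$ for each node $M$. In quotient graphs,
$M$ has weight $|A_M|$. We compute the sets $A_M$ bottom-up by finding a
maximum-weight independent set in the quotient graph of the children of each node.
Some such set is a peak at the top level, so Lemma~\ref{lem:peaks} finds one.

We maintain an independent set $I$ and a family $\mathcal R$ of nodes. Initially $I=S$,
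and $\mathcal R$ consists of the nodes that meet $S$. The invariants are as follows.
\begin{enumerate}
\item $S\reach_kI$, and every node outside $\mathcal R$ is disjoint from some set
reachable from $S$.
\item $\mathcal R$ contains the root, is closed under taking parents, and has only
nodes that meet $I$.
\item If $M\notin\mathcal R$ and its parent is in $\mathcal R$, then
$I\cap M\in\{\emptyset,A_M\}$.
\end{enumerate}

For an inner node $P\in\mathcal R$, let $H_P$ be the weighted quotient graph of those
children of $P$ that are outside $\mathcal R$ and are not adjacent to a child of $P$ in
$\mathcal R$. For an independent set $J$ of $G$, let $J_P$ be the set of vertices of $H_P$
that meet $J$. Put $k_P=k-|I|+w(I_P)$.

A $k_P$-sequence in $H_P$ that starts at $I_P$ \emph{lifts} to a $k$-sequence in $G$
that starts at $I$: when $M$ is added or removed, we add or remove the vertices of
$A_M$ one by one. The lifted sets are independent. Indeed, tokens outside $P$ have no
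neighbor in $P$, because $I$ meets $P$. The tokens in $P$ outside the modules of $H_P$
lie in children that belong to $\mathcal R$, and these are not adjacent to the modules
of $H_P$.

We apply two rules for as long as possible.

\smallskip\noindent\textbf{Rule A (Emptying a Module).}
If $P\in\mathcal R$ has no child in $\mathcal R$ and $|I\setminus P|\ge k$, remove all
tokens from $P$, add $A_P$, and delete $P$ from $\mathcal R$.

\smallskip\noindent\textbf{Rule B (Gaining Tokens).}
If, for an inner node $P\in\mathcal R$, a $k_P$-sequence in $H_P$ leads from $I_P$ to a
heavier set, replace $I$ by the last set of its lift.

\smallskip
Both rules preserve the invariants; Rule A does not apply to the root because
$k\ge1$. Rule A shrinks $\mathcal R$ without decreasing $|I|$, and Rule B increases
$|I|$. So there are $O(|V(G)|)$ applications. Rule B needs only the last set of the
sequence, which Theorem~\ref{thm:weighted}(2) provides. The process thus takes time
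$O^*(1.3803^{\mw})$.

\begin{lemma}\label{lem:final}
Suppose that neither rule applies, and let $I\reach_kJ$. Then $J$ meets every node of
$\mathcal R$. Moreover, for every inner node $P\in\mathcal R$, we have
$I_P\reach_{k_P}J_P$ in $H_P$ and $w(J_P)\le w(I_P)$.
\end{lemma}

\begin{proof}
First consider any independent set $J$ that meets all nodes of $\mathcal R$. If $v\in J$
and $\{v\}\notin\mathcal R$, then the highest node outside $\mathcal R$ that contains
$v$ is a vertex of $H_P$, where $P$ is its parent. Writing $\rho$ for the number of
leaves of the decomposition tree in $\mathcal R$, we get
\begin{equation}\label{eq:count}
|J|\le\rho+\sum_{\text{inner }P\in\mathcal R}w(J_P),
\end{equation}
with equality for $J=I$ by invariant 3.

We use induction along a $k$-sequence from $I$. Suppose that $J$ satisfies the
lemma, and let $J'$ be the next set. If $J'$ misses a node of $\mathcal R$, then it
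misses some $P\in\mathcal R$ with no child in $\mathcal R$, and
$J'\subseteq J\setminus P$. Counting as in~\eqref{eq:count}, but without the
contribution of $P$, gives $|J\setminus P|\le|I\setminus P|$. Since Rule A does not
apply, this implies $|J'|<k$, a contradiction.

So $J'$ meets all nodes of $\mathcal R$. We have $J'_P\ne J_P$ for at most one $P$, and
then these two sets differ in one vertex. For that $P$, inequality~\eqref{eq:count}
and the induction hypothesis give
\[
k\le|J'|\le|I|-w(I_P)+w(J'_P).
\]
Hence $w(J'_P)\ge k_P$, so $I_P\reach_{k_P}J'_P$. Finally, $w(J'_P)\le w(I_P)$ because
Rule B does not apply.
\end{proof}

\begin{theorem}[$\TAR$]\label{thm:TAR}
Whether $S\reach_kT$ holds in $G$ can be decided in time $O^*(1.3803^{\mw(G)})$.
\end{theorem}

\begin{proof}
Run the process from $S$ and from $T$, with the same tree and the same sets $A_M$.
Let $(I,\mathcal R)$ and $(I',\mathcal R')$ be the results. We accept if and only if
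$\mathcal R=\mathcal R'$ and, for each inner node $P\in\mathcal R$, we have
$w(I_P)=w(I'_P)$ and $I_P\reach_{k_P}I'_P$ in $H_P$.
Theorem~\ref{thm:weighted}(1) performs these tests within the time bound.

Suppose that $S\reach_kT$. By invariant 1 and Lemma~\ref{lem:final}, both
$\mathcal R$ and $\mathcal R'$ consist of the nodes met by every set reachable from $S$.
Applying Lemma~\ref{lem:final} to $I$ and to $I'$ gives the other conditions.

Conversely, suppose that we accept. Lift the sequences from $I_P$ to $I'_P$, one node
$P$ at a time. Each lift ends with $|I|$ tokens, so the thresholds $k_P$ do not
change. By invariant 3, the last set is $I'$.
\end{proof}

Proposition~\ref{prop:TJ} now gives the result for jumps.

\begin{corollary}[$\TJ$]\label{cor:TJ}
Reachability under $\TJ$ can be decided in time $O^*(1.3803^{\mw(G)})$.
\end{corollary}

\section{Faster Algorithm for Modular-Width under $\TS$}\label{sec:TS}

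Again we begin with a graph $H$ on $[r]$, now without weights. We first show that
the tokens that are able to move satisfy Hall's condition. We then list the sets
that satisfy this condition and are locally minimal under slides, and show that
these sets suffice to decide reachability.

The \emph{class} of an independent set consists of all sets reachable from it by
slides. Following~\cite{Trees}, we call a vertex \emph{rigid} for a class if it lies in
every member. An independent set $I$ is \emph{matchable} in $H$ if $|N(A)|\ge|A|$ for
all $A\subseteq I$. A slide $u\to v$ is a \emph{descent} if $v<u$. A \emph{sink} of
$W\subseteq[r]$ is an independent subset of $W$ that has no descent in $H[W]$.

\begin{lemma}\label{lem:hall}
If a class has no rigid vertex, then all its members are matchable.
\end{lemma}

\begin{proof}
Starting from a member $I$, take a sequence of slides that visits the whole class.
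For $u\in I$, let $u\to x_u$ be the first slide out of $u$. If $u$ is vacated before
$u'\in I$, then $x_u$ is not adjacent to $u'$, whereas $x_{u'}$ is. Hence the vertices
$x_u\in N(u)$ are distinct.
\end{proof}

The following decomposition is standard.

\begin{lemma}\label{lem:crown}
In polynomial time we can find an independent set $U$, a matching of $Z=N(U)$ into
$U$ that covers $Z$, and vertex-disjoint edges and odd cycles whose vertex sets
partition $[r]\setminus(U\cup Z)$.
\end{lemma}

\begin{proof}
An independent set $U$ maximizing $|U|-|N(U)|$ can be found in polynomial
time~\cite{Zhang}. If some $Z'\subseteq Z$ had fewer than $|Z'|$ neighbors in $U$,
deleting these neighbors would improve $U$. So the matching exists by Hall's
theorem. In $H-(U\cup Z)$, every independent set $A$ has at least $|A|$ neighbors,
since otherwise $U\cup A$ would improve $U$. By a theorem of Tutte~\cite{Tutte}, a
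graph with this property is spanned by disjoint edges and odd cycles. They can be
read off a perfect matching of its bipartite double cover.
\end{proof}

The next lemma is the source of the constant $\varphi$. Its proof is an encoding
argument in the spirit of Paturi, Pudl\'ak, and Zane~\cite{PPZ}, with two opposite
orders in place of a random order.

\begin{lemma}\label{lem:sinks}
For every $W\subseteq[r]$, we can list in time $O^*(\varphi^r)$ a family of independent
subsets of $W$ that contains every sink of $W$ that is matchable in $H$.
\end{lemma}

\begin{proof}
We describe two decision trees that determine an unknown independent set
$I\subseteq W$ by asking questions. Each answer has a positive integer cost $c$, and
the answers to any one question satisfy $\sum\varphi^{-c}\le1$. We use the
decomposition of Lemma~\ref{lem:crown} and the identities
\[
\varphi^{-1}+\varphi^{-2}=1,\qquad 2\varphi^{-2}+\varphi^{-3}=1.
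\]

\noindent\textbf{Phase 1.}
This phase is the same in both trees. Start with $A=\emptyset$. While some unasked
$u\in U$ is unmatched or is matched to a vertex of $N(A)$, ask for the least such $u$
whether $u\in I$. The answer ``no'' costs $1$. The answer ``yes'' costs $2$ and adds
$u$ to $A$. At the end, we call the asked vertices and the vertices of $N(A)$
\emph{settled}. The latter are known to lie outside $I$.

\smallskip\noindent\textbf{Phase 2.}
The unsettled vertices are partitioned into \emph{blocks}: the matching edges at
$Z\setminus N(A)$, and the edges and odd cycles outside $U\cup Z$. Order the blocks by
their least vertices. The first tree asks for the intersection of $I$ with each
block in this order, and the second tree uses the reverse order.

For an odd cycle of length $s$, the answers are the independent sets of the cycle,
and each costs $s$. Their number is the Lucas number
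$\varphi^s-\varphi^{-s}<\varphi^s$. For an edge $\{u,v\}$ with $u<v$, call $u$
\emph{closed} if $u\notin W$ or $u$ is adjacent to a vertex already reported to be in
$I$. The costs are
\[
\begin{array}{l|ccc}
 & \emptyset & \{u\} & \{v\}\\ \hline
u\text{ closed} & 2 & \text{not offered} & 1\\
u\text{ not closed} & 2 & 2 & 3
\end{array}
\]

Now let $I$ be a matchable sink of $W$. Phase 1 asks about $|U|-|Z|+|N(A)|$ vertices.
Its cost exceeds this number by $|A|\le|N(A)|$, so it is at most the number of
settled vertices.

Consider an edge block $\{u,v\}$ with $u<v$ and $v\in I$. Since $I$ is a sink, either
$u\notin W$ or $u$ has a neighbor in $I-v$. Such a neighbor is reported in Phase 1 or
in another block. Hence $u$ is closed in at least one of the two trees, and the two
costs of the block sum to at most $4$. Every other block costs exactly its size in
each tree. The two total costs of $I$ therefore sum to at most $2r$, and one of them
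is at most $r$.

We explore both trees, visiting only nodes of accumulated cost at most $r$, and
output the independent subsets of $W$ found at the leaves. At each depth, the values
$\varphi^{-\text{cost}}$ sum to at most $1$, so at most $\varphi^r$ nodes are visited.
The depth is at most $r$. The answers for a cycle all have the same cost and can be
generated with polynomial delay, so the work per visited node is polynomial.
\end{proof}

To link the sinks, we adapt the proof of Newman's lemma~\cite{Newman} and the method
of critical pairs~\cite{KB}.

\begin{lemma}\label{lem:member}
Suppose that the class of $S$ in $H$ has no rigid vertex. After preprocessing in time
$O^*(\varphi^r)$, membership in this class can be tested in polynomial time.
\end{lemma}

\begin{proof}
For an independent set $I$, let $I^{\downarrow}$ be the sink of $[r]$ obtained by
repeatedly applying the lexicographically first descent. A descent lowers the sum
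of the vertices in the set, so this takes polynomial time.

We build a graph $\Gamma$ on the sinks of $[r]$, storing only its nonisolated
vertices. For all $u,v,u',v'\in[r]$, not necessarily distinct, we apply
Lemma~\ref{lem:sinks} to
\[
W=[r]\setminus N[\{u,v,u',v'\}].
\]
For each listed set $I_0$, let $I=I_0\cup\{u,u'\}$. If $I$ is independent and both
$u\to v$ and $u'\to v'$ are descents of $I$, we join $(I-u+v)^{\downarrow}$ to
$(I-u'+v')^{\downarrow}$. Then we compute the components of $\Gamma$.

Write $I\approx J$ if $I^{\downarrow}$ and $J^{\downarrow}$ lie in the same component.
This can be tested in polynomial time, and it implies that $I$ and $J$ are in the
same class. Every slide or its reverse is a descent. So it remains to show that
$I\approx J$ whenever $I$ is in the class of $S$ and $J=I-u+v$ arises by a descent. We
use induction on the sum of the vertices of $I$.

Let $J'=I-u'+v'$ arise by the lexicographically first descent, so that $I\approx J'$.
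Define $W$ as above and put $I_0=I\setminus\{u,u'\}$. Then $I_0\subseteq W$, and $I_0$
is matchable by Lemma~\ref{lem:hall}. If $I_0$ is a sink of $W$, then $J\approx J'$ by
the construction of $\Gamma$.

Otherwise $I_0$ has a descent $x\to y$ in $H[W]$. The vertices $x,y$ are distinct from
and nonadjacent to $u,v,u',v'$, so this descent commutes with each of the other two.
With $K=I-x+y$, all arrows in
\[
J\longrightarrow J-x+y\longleftarrow K\longrightarrow J'-x+y\longleftarrow J'
\]
are descents. They start at members of the class whose sums are smaller than that
of $I$. By induction, $J\approx J'$, and hence $J\approx I$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Given independent sets $S,T$ of $H$, we can find the rigid vertices of the class of
$S$, and decide whether $T$ is in this class, in time $O^*(\varphi^r)$.
\end{lemma}

\begin{proof}
We maintain $R\subseteq S$ such that the class $\mathcal C_R$ of $S\setminus R$ in
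$H_R=H-N[R]$ has no rigid vertex. Initially $R=S$.

In each round, we look for a vertex $x$ with exactly one neighbor $u$ in $R$, together
with a member of $\mathcal C_R$ that avoids $N(x)$. If such a member exists, descents
inside $W=V(H_R)\setminus N(x)$ turn it into a member that is a sink of $W$. This sink
is matchable in $H_R$ by Lemma~\ref{lem:hall}. So it suffices to apply
Lemma~\ref{lem:sinks} in $H_R$ for every $x$, and to test the listed sets by
Lemma~\ref{lem:member}.

If the search succeeds, we replace $R$ by $R-u$. The invariant is preserved. Indeed,
all earlier sequences remain valid in $H_{R-u}$ with a token resting on $u$, and one
of them can be followed by the slide $u\to x$.

If the search fails, no sequence from $S$ can contain a first slide out of $R$. Then
the class of $S$ is $\{R\cup I: I\in\mathcal C_R\}$, and its set of rigid vertices is
$R$. We test $T$ by checking that $R\subseteq T$ and $T\setminus R\in\mathcal C_R$.
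There are at most $r+1$ rounds.
\end{proof}

The passage from $G$ to its quotient graphs is due to Belmonte et
al.~\cite[Section~4]{BHLOO}. We include a short proof.

\begin{theorem}[$\TS$]\label{thm:TS}
Reachability under $\TS$ can be decided in time $O^*(\varphi^{\mw(G)})$.
\end{theorem}

\begin{proof}
Graphs with at most one vertex are trivial, and components can be treated
separately. Let $G$ be connected, and partition it into modules $M_1,\dots,M_r$ with
$2\le r\le\mw(G)$.

Suppose that $S$ or $T$ has at least two tokens in some $M_i$. Starting from that set,
no token can leave $M_i$, and $N(M_i)$ is never occupied. We reject if the other set
meets $N(M_i)$. Otherwise we delete the nonempty set $N(M_i)$ and recurse.

In the remaining case, every set reachable from $S$ has at most one token per
module, since a token can only enter an empty module. Let $H$ be the quotient graph
on $[r]$, and let $\bar S,\bar T$ be the sets of indices of the modules that meet $S$
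and $T$. We claim that $T$ is reachable from $S$ if and only if
\begin{itemize}
\item $\bar T$ is in the class of $\bar S$ in $H$, and
\item for every rigid vertex $i$ of this class, the vertices in $S\cap M_i$ and
$T\cap M_i$ lie in one component of $G[M_i]$.
\end{itemize}
For necessity, project a sequence of slides to $H$, omitting the slides inside
modules. The token in a rigid module can only move inside it. For sufficiency, take
a sequence from $\bar S$ to $\bar T$ that visits the whole class. Copy it in $G$,
always entering $M_i$ at its vertex of $T$ if it has one. At the end, the set agrees
with $T$ outside the rigid modules. In each rigid module, we slide the token along a
path to its target.

Lemma~\ref{lem:rigid} checks both conditions. The recursion only deletes vertices or
splits the graph into components, so it makes polynomially many calls.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

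\section{A Barrier at $2^{\mw/3}$ under $\TAR$ and $\TJ$}\label{sec:lower}

We store an assignment on heavy vertices, which cannot change while lighter tokens
evaluate the formula. A bit takes two vertices to store and one vertex to read. The
rest of the construction has $o(N)$ vertices.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $c>1$. Choose an even $\beta$ such that
$g=\lfloor\log_2\binom{\beta}{\beta/2}\rfloor$ satisfies $c^{3\beta/g}<2$. Given a
formula $\Phi$, put $\mu=\beta\lceil N/g\rceil$. It suffices to build, in polynomial
time, an equivalent instance of modular-width at most $3\mu+o(N)$.

\smallskip\noindent\textbf{A monotone network.}
Split the variables into $\lceil N/g\rceil$ groups of size at most $g$. Give each group
$\beta$ new bits, and encode its assignments injectively by $(\beta/2)$-subsets of
these bits, called codewords. Push the negations of $\Phi$ to the leaves. Replace
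each literal by the disjunction, over the codewords of its group that satisfy it, of
the conjunction of their bits. For each group, also conjoin the corresponding
disjunction over all its codewords.

The resulting monotone formula $\Psi$ has $s=O(N^{2-\delta})$ leaves. In a satisfying
assignment with at most $\mu/2$ true bits, the true bits of each group form exactly
one codeword. So such an assignment exists if and only if $\Phi$ is satisfiable. Read
$\wedge$ as series composition and $\vee$ as parallel composition. This gives a
network with terminals $\tau_0\ne\tau_1$ and $s$ edges, where each edge $e$ carries a
bit $i(e)\in[\mu]$. The formula $\Psi$ is true exactly when the edges with true bits
connect the terminals.

\smallskip\noindent\textbf{Registers.}
A \emph{register} is a clique whose vertices are called its values. Two values
\emph{conflict} if they are adjacent. Write network nodes and bit indices with
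$h=O(1)$ digits in base $\lceil N^{\delta/8}\rceil$, and name each network edge by a
pair $(e_1,e_2)\in[\lceil\sqrt s\rceil]^2$. We use the following registers.
\begin{itemize}
\item Data registers hold node digits $u=(u_1,\dots,u_h)$, a pair $e=(e_1,e_2)$, a
side $z\in\{1,2\}$, and address digits $a=(a_1,\dots,a_h)$.
\item Each of the tuples $(u_j)$, $(e_1)$, $(e_2)$, and $(e_2,z,u_j,a_j)$, for
$j\in[h]$, has a \emph{copy}. Its values are $*$ and the possible contents of the
tuple. A value other than $*$ conflicts with the data values that disagree with it.
A value $(e_2,z,u_j,a_j)$ also conflicts with a data value $e_1$, unless $(e_1,e_2)$
names an edge whose $z$-th end has $j$-th digit $u_j$ and whose bit has $j$-th digit
$a_j$.
\item The \emph{reader} has values $*,x_1,\dots,x_\mu$. The value $x_i$ conflicts with
the address values that disagree with the digits of $i$.
\item Two registers hold $p\in\{1,2,3\}$ and $p'\in\{3/2,5/2\}$. Their values conflict
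when $|p-p'|>1/2$. The value $p=1$ conflicts with $*$ in the copies of the $(u_j)$.
The value $p=3$ conflicts with $*$ in the copies of $(e_1)$ and $(e_2)$. The value
$p=2$ conflicts with every $*$.
\end{itemize}
There are $\kappa=O(1)$ registers, with $\mu+O(N^{1-\delta/4})$ values in total. A
\emph{state} is a conflict-free choice of one value in each register, and a
\emph{move} changes one register. For $j\in\{0,1\}$, fix a state $C_j$ with $p=1$ and
$u=\tau_j$ in which the reader and all copies other than those of $(u_1),\dots,(u_h)$
hold $*$.

\begin{claim}\label{clm:network}
For $F\subseteq[\mu]$, there are moves from $C_0$ to $C_1$ that use $x_i$ only for
$i\in F$ if and only if the edges with bits in $F$ connect the terminals.
\end{claim}

\begin{proof}
The value of $p$ changes by at most one per move. A data register cannot change while
one of its copies differs from $*$. Hence $u$ is fixed while $p\le2$, and $e$ is fixed
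while $p\ge2$. When $p=2$, the node $u$ is an end of the edge $e$, and the reader holds
$x_{i(e)}$. So, up to repetitions, the values of $u$ at the times with $p=2$ form a walk
from $\tau_0$ to $\tau_1$ along edges with bits in $F$.

Conversely, we can traverse such an edge from a state with $p=1$ as follows. Set the
reader and all copies except those of the $(u_j)$ to $*$. Load $e,z,a$, then fill in
the copies and the reader. Move $p$ to $3$, changing $p'$ on the way. Set the copies
that involve $u$ to $*$, switch $u$ and $z$ to the other end, fill in the copies, and
move $p$ back to $1$. Once $u=\tau_1$, we reach $C_1$ by setting the reader and the other
copies to $*$ and resetting $e,z,a$.
\end{proof}

\noindent\textbf{The weighted graph.}
Give every register value weight $\mu$. For each $i\in[\mu]$, add adjacent vertices
$t_i,f_i$ of weights $2\mu$ and $2\mu+1$, and join $f_i$ to $x_i$. They stand for bit $i$
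being true and false. Put
\[
k=(\kappa-1)\mu+2\mu^2+\mu/2.
\]
Add adjacent vertices $y_0,y_1$ of weight $k+1$, and join $y_j$ to all register values
outside $C_j$. We show that $\{y_0\}\reach_k\{y_1\}$ if and only if $\Phi$ is satisfiable.

Suppose that $\Psi$ has a satisfying assignment with at most $\mu/2$ true bits. Starting
from $\{y_0\}$, add $C_0$ and the vertices $t_i,f_i$ that represent the assignment, and
remove $y_0$. The weight is now at least $k+\mu$, so each move of
Claim~\ref{clm:network} can be made by a removal followed by an addition. Finally, add
$y_1$ and remove everything else.

Conversely, take a $k$-sequence from $\{y_0\}$ to $\{y_1\}$. Keep the part strictly
between the first set containing $y_1$ and the last earlier set containing $y_0$. An
independent set avoiding $y_0$ and $y_1$ has weight at most $k+3\mu/2$. This bound drops
by $2\mu+1$ for each missed pair $\{t_i,f_i\}$ and by $\mu$ for each missed register. So
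every set in this part meets all the pairs and misses at most one register. In
particular, the represented assignment never changes. After adding a missing value
at either end, the sets that meet all registers give a sequence of moves from $C_0$ to
$C_1$. By Claim~\ref{clm:network}, the assignment satisfies $\Psi$. Since $C_0\ne C_1$,
some set misses a register. Its weight is at least $k$, so it contains at least $\mu/2$
of the vertices $f_i$. Hence $\Phi$ is satisfiable.

\smallskip\noindent\textbf{Removing the weights.}
Replace each vertex $v$ by an edgeless module of $w(v)$ vertices. The resulting graph
$G$ has polynomial size and modular-width at most $3\mu+o(N)$. Let $S$ and $T$ be the
modules of $y_0$ and $y_1$. A weighted $k$-sequence lifts to $G$ by filling and emptying
modules. A $k$-sequence in $G$ gives a weighted one by recording the modules that each
set meets. Thus $S\reach_kT$ if and only if $\Phi$ is satisfiable. Since $|S|=|T|=k+1$,
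Proposition~\ref{prop:TJ} gives the same equivalence under $\TJ$.
\end{proof}

\end{document}
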